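\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\bd}{\mathrm{bd}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bu}{\mathbf{u}}

\title{Faster Algorithms for Counting Small Patterns in\\
Disk Graphs and Other Low-Density Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of counting the (induced) copies of a $k$-vertex pattern
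$P$ in an $n$-vertex geometric host graph. For unit disk graphs of ply $p$,
Nederlof and Szil\'agyi solved it in
$(pk)^{O(\sqrt{pk})}\sigma_{O(\sqrt{pk})}(P)^2n^{O(1)}$ time, where
$\sigma_b(P)$ counts the non-isomorphic separations of $P$ of order at most $b$.

We give a deterministic algorithm for convex fat objects of \emph{arbitrary
sizes} in \emph{any fixed dimension} $d\ge2$. Let $s=p^{1/d}k^{1-1/d}$. Up to a
polynomial factor, the running time is $k^{O(s)}\sigma_{O(s)}(P)$ for every
pattern, and $2^{O(s)}$ for independent sets, matchings, paths and cycles. Both
bounds are new already for unit disks. Through circle packings we also count
independent sets, matchings, and directed or undirected paths and cycles on $k$
vertices in planar graphs in $2^{O(\sqrt k)}n^{O(1)}$ time. Earlier algorithms
had extra logarithmic factors in the exponent, even for detecting a directed
path.

The main tool is a notion of sparse cut that charges each object inversely to
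its size. We combine it with Nederlof's efficient inclusion-exclusion in a
single recursion over boxes.
\end{abstract}

\section{Introduction}
Many hard graph problems become easier when the input comes from geometry. On
planar graphs and on intersection graphs of disks, separators often reduce a
running time of $2^{O(n)}$ to $2^{O(\sqrt n)}$. It is a more delicate question
whether the same saving is possible in terms of the size $k$ of a solution. A
general form of this question is \emph{(induced) subgraph isomorphism}, in
which we must find or count the copies of a $k$-vertex pattern $P$ in an
$n$-vertex host $G$.

For planar hosts, Fomin et al.~\cite{FLMPPS} detect directed paths and connected
patterns of bounded degree in randomized $2^{O(\sqrt k\log^2k)}n^{O(1)}$ time.
Building on their work and on~\cite{BNZ}, Nederlof~\cite{Ned} counts many
natural patterns in $2^{\tilde O(\sqrt k)}n^{O(1)}$ time, and arbitrary
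patterns in $2^{O(k/\log k)}n^{O(1)}$ time. Recently Marx, Pilipczuk and
Pilipczuk~\cite{MPP} obtained randomized $2^{\tilde O(\sqrt k)}n^{O(1)}$ time
detection algorithms for $H$-minor-free hosts.

Geometric intersection graphs exclude no fixed minor, even when the \emph{ply}
(the largest number of objects sharing a point) is bounded. Subexponential
parameterized algorithms are known for finding long paths among objects of
similar size~\cite{FLPSZ,MRW} and for finding connected patterns in graphs of
polynomial growth~\cite{MP}. Chan~\cite{Chan} detects patterns of constant size
among fat objects in near-linear time. For counting, the best result we know is
the theorem of Nederlof and Szil\'agyi~\cite{NS} quoted in the abstract. It
covers unit disks and, as they remark, disks with a bounded ratio of radii.
They ask about arbitrary disks of bounded ply, about fat objects, about higher
dimensions, and about a milder dependence on the ply. In this paper we settle
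the first three cases for bounded ply, improve the dependence on the ply, and
obtain a faster algorithm for unit disks as well.

\paragraph*{Our Results.}
Let $\sub(P,G)$ be the set of injections $V(P)\to V(G)$ that map edges to
edges, and let $\ind(P,G)$ consist of those that also map non-edges to
non-edges. We call these maps \emph{occurrences}. Our hosts are the
low-density graphs (see~\cite{HPQ}) and their subgraphs.

\begin{definition}
A \emph{model} of $G$ in $\R^d$ assigns to each vertex $v$ a compact connected
\emph{object} $D(v)$, so that adjacent vertices have intersecting objects. The
\emph{size} $\delta(v)>0$ is the side length of a smallest axis-parallel cube
containing $D(v)$. A set $Q\subseteq V(G)$ has \emph{density at most $q$} if,
for every $\ell>0$, every axis-parallel cube of side $\ell$ meets $D(v)$ for at
most $q$ vertices $v\in Q$ with $\delta(v)\ge\ell$. The density of the model is
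that of $V(G)$.
\end{definition}

\begin{definition}[\cite{Ned,NS}]
A \emph{separation} of $P$ is a pair $(A_1,A_2)$ with $A_1\cup A_2=V(P)$ and no
edge between $A_1\setminus A_2$ and $A_2\setminus A_1$. Its \emph{order} is
$|A_1\cap A_2|$. Two separations are \emph{isomorphic} if an automorphism of
$P$ that fixes $A_1\cap A_2$ pointwise carries one to the other. We write
$\sigma_b(P)$ for the number of isomorphism classes of order at most $b$.
\end{definition}

A pattern is \emph{basic} if it is edgeless, a perfect matching, a path or a
cycle. Throughout, $d\ge2$ is fixed and $N$ is the length of the input. Our
main result is the following.

\begin{theorem}\label{thm:main}
Suppose we are given a $k$-vertex graph $P$, a graph $G$ with a model in $\R^d$
of density at most $p$, and an integer $1\le q\le\min\{p,k\}$ such that the
image of every occurrence to be counted has density at most $q$. Let
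$s=q^{1/d}k^{1-1/d}$. Then $|\sub(P,G)|$, respectively $|\ind(P,G)|$, can be
computed deterministically
\begin{enumerate}
\item[(a)] in $(pk/q)^{O(s)}\,\sigma_{O(s)}(P)\,N^{O(1)}$ time for every $P$;
\item[(b)] in $(2p/q)^{O(s)}N^{O(1)}$ time if $P$ is basic.
\end{enumerate}
Bound (b) also holds for counting directed $k$-vertex paths or cycles in a
digraph whose underlying graph is $G$.
\end{theorem}

The choice $q=\min\{p,k\}$ is always allowed. For a fixed $\beta$, call a convex
object \emph{fat} if it contains a ball of radius $\delta(v)/\beta$. Balls of
arbitrary radii are an example. Let $\omega(P)$ be the clique number of $P$.

\begin{corollary}\label{cor:fat}
Let $G$ be given with a model of ply $p$ by convex fat objects in $\R^d$. Up to
a factor $N^{O(1)}$, the following running times can be achieved.
\begin{enumerate}
\item[(a)] With $s=p^{1/d}k^{1-1/d}$, both counts take
$k^{O(s)}\sigma_{O(s)}(P)$ time, and $2^{O(s)}$ time if $P$ is basic.
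\item[(b)] If $G$ is the intersection graph of the objects and
$s=\omega(P)^{1/d}k^{1-1/d}$, then $|\ind(P,G)|$ takes
$(pk)^{O(s)}\sigma_{O(s)}(P)$ time, and $(2p)^{O(k^{1-1/d})}$ time if $P$ is
basic.
\end{enumerate}
\end{corollary}

For $d=2$ this compares with~\cite{NS} as follows, where $\sigma$ abbreviates
$\sigma_{O(\sqrt{pk})}(P)$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
Pattern & Unit disks~\cite{NS} & Arbitrary disks (this paper)\\\hline
any & $(pk)^{O(\sqrt{pk})}\sigma^2$ & $k^{O(\sqrt{pk})}\sigma$\\
matching, path, cycle & $(pk)^{O(\sqrt{pk})}$ & $2^{O(\sqrt{pk})}$\\
independent set & $(pk)^{O(\sqrt{k})}$ & $(2p)^{O(\sqrt k)}$
\end{tabular}
\end{center}
The old bound in the last row is stated in the conclusion of~\cite{NS}, which
also notes that induced patterns with small cliques allow a better dependence
on the ply. Our next result extends the bound of~\cite{NS} for unrestricted
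patterns to all low-density hosts.

\begin{theorem}\label{thm:all}
Given any $k$-vertex graph $P$ and a graph $G$ with a model of density at most
$p$, one can compute $|\sub(P,G)|$ and $|\ind(P,G)|$ in
$2^{O(pk/\log k)}N^{O(1)}$ time.
\end{theorem}

Since the objects may have any size, planar graphs are a special case.

\begin{theorem}\label{thm:planar}
For a planar graph $G$, one can compute $|\sub(P,G)|$ and $|\ind(P,G)|$
deterministically in $k^{O(\sqrt k)}\sigma_{O(\sqrt k)}(P)\,n^{O(1)}$ time, and
in $2^{O(\sqrt k)}n^{O(1)}$ time if $P$ is basic. Directed $k$-vertex paths and
cycles in a planar digraph can be counted in $2^{O(\sqrt k)}n^{O(1)}$ time.
\end{theorem}

For connected patterns of maximum degree $\Delta$ we have
$\sigma_b(P)\le(k+1)^b2^{\Delta b+1}$, so for constant $\Delta$ the first bound
is $2^{O(\sqrt k\log k)}n^{O(1)}$. On planar graphs, Theorem~\ref{thm:planar}
thus improves the exponents that~\cite{FLMPPS,Ned,MPP} give for these patterns.

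For bounded ply, the exponents $k^{1-1/d}$ and $k/\log k$ are those of the lower
bounds derived in~\cite{BBKMZ,BNZ,NS} from the Exponential Time Hypothesis
(ETH). However, recent preprints~\cite{After1,After2,After3} proceed from a
reported $2^{o(n)}$ time algorithm for 3-SAT. We therefore make no claim of
optimality. None of our proofs depends on the status of ETH.

\subsection{Our techniques}
As in~\cite{NS}, we cut space by axis-parallel hyperplanes that meet few objects
of the occurrence, and we use the efficient inclusion-exclusion of~\cite{Ned}
so that each occurrence is counted once. That a random cut meets few fat
objects is classical~\cite{SW,HPQ,MS}.

The difficulty is to list the possible intersections of an occurrence with a
cut. A cut may meet arbitrarily many small objects of the host. Even if it met
only $k^{O(1)}$ objects, choosing $s$ of them would cost $k^{O(s)}$. We solve
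both problems by giving each object a weight that grows as its size shrinks.
Every occurrence has a cut of total weight $O(s)$, and a cut admits only
$(2p/q)^{O(s)}$ sets of that weight. The weights only decrease as the recursion
moves to smaller boxes, and a box has just $2d$ facets, so the cost does not
accumulate. In particular we need no shifting step or kernel. The weights are
similar in spirit to the distance-based separators of~\cite{BBKK} and the
sparsity-sensitive patching of~\cite{KNW} for Euclidean TSP.

The recursion accepts any counting dynamic program with linear transitions. For
general patterns we group isomorphic separations as in~\cite{BNZ,Ned}, and save
a factor $\sigma$ by the ranking trick of~\cite{BHKK,CP}. For paths and cycles
we use determinant-style cancellations in the manner of~\cite{BCKN,Wlo}.
Theorem~\ref{thm:all} follows the division into small and large components
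from~\cite{BNZ,NS}. Circle packings were used to derive planar separators
in~\cite{MTTV}.

\paragraph*{Organization.}
Section~\ref{sec:prel} fixes notation and states a general summation theorem.
Section~\ref{sec:light} introduces light cuts, and Section~\ref{sec:alg} uses
them to prove the summation theorem. Sections~\ref{sec:schemes},
\ref{sec:sigma} and~\ref{sec:planar} prove Theorems~\ref{thm:main},
\ref{thm:all} and~\ref{thm:planar}. Section~\ref{sec:conc} lists open problems.

\section{Preliminaries}\label{sec:prel}
\textbf{Notation.}
Boxes and cubes are closed and axis-parallel, and logarithms have base $2$. For
$F\subseteq\R^d$ let $V(F)=\{v: D(v)\cap F\ne\emptyset\}$. We write $X+v$ and
$X-v$ for adding and removing one element. We may assume $3\le k\le n$. We
compute modulo $M=k!\,n^k+1$. This number has polynomially many bits, exceeds
every count we want, and is coprime to $k!$.

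\medskip\noindent\textbf{Models.}
We assume that the sizes are given rational numbers, and that we can test in
polynomial time whether an object meets a rational, possibly degenerate, box.
After scaling and translating, all sizes are at least $1$ and all objects lie
in $(0,\Phi)^d$ for a power of two $\Phi$ with $\log\Phi\le N^{O(1)}$. These
conventions cover rational balls and rational convex polytopes. For unit disks
one can even take $\Phi=O(n)$, by shortening empty gaps along each axis.

\begin{lemma}\label{lem:fat}
There is an integer $c=c(d,\beta)$ such that every family of convex fat objects
of ply $p$ has density at most $cp$.
\end{lemma}
\begin{proof}
Let an object of size $\delta\ge\ell$ meet a cube of side $\ell$ in a point $x$.
Shrink the object towards $x$ by the factor $\ell/\delta$. The result lies in
the object, lies in the concentric cube of side $3\ell$, and contains a ball of
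radius $\ell/\beta$. These balls cover each point at most $p$ times, so a
comparison of volumes bounds their number by $O(p)$.
\end{proof}

\noindent\textbf{Non-isomorphic separations.}
Let $S\subseteq V(P)$. Two components $C,C'$ of $P-S$ have the same \emph{type}
if some isomorphism $P[C\cup S]\to P[C'\cup S]$ fixes $S$ pointwise. Let
$r_1,\dots,r_\nu$ be the numbers of components of the different types, and put
$U_S=\prod_i\{0,\dots,r_i\}$. A union $A$ of components has a \emph{type
vector} in $U_S$, which lists how many components of each type it contains.

The separations with $A_1\cap A_2=S$ are the pairs $(A\cup S,V(P)\setminus A)$,
and two of them are isomorphic exactly when their type vectors agree. Hence
\begin{equation}\label{eq:sigma}
\sigma_b(P)=\sum_{|S|\le b}|U_S|.
\end{equation}
Isomorphism of vertex-coloured graphs is decidable in quasi-polynomial
time~\cite{Babai}. Giving each vertex of $S$ its own colour, we can therefore
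compute the types for all $|S|\le b$ in $k^{O(b)}2^{O(\sqrt k)}$ time.

\medskip\noindent\textbf{Linear schemes.}
The next definition describes a dynamic program of the kind used on tree
decompositions. The set $X$ is the bag, $Y$ is the set of forgotten vertices,
and $\phi(X,Y)$ is the table.

\begin{definition}\label{def:scheme}
A \emph{linear scheme} for $G$ consists of a $\Z_M$-module $\cM_X$ for every
$X\subseteq V(G)$, an element $\phi(X,Y)\in\cM_X$ for every
$Y\subseteq V(G)\setminus X$, and the following maps, which do not depend on
$Y$ or $Y'$.
\begin{description}
\item[Introduce.] For $v\notin X$, a linear map $\cM_X\to\cM_{X+v}$ that sends
$\phi(X,Y)$ to $\phi(X+v,Y)$ whenever $v\notin Y$ has no neighbour in $Y$.
\item[Forget.] For $v\in X$, a linear map $\cM_X\to\cM_{X-v}$ that sends
$\phi(X,Y)$ to $\phi(X-v,Y+v)$.
\item[Join.] A bilinear map $\cM_X\times\cM_X\to\cM_X$ that sends
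$(\phi(X,Y),\phi(X,Y'))$ to $\phi(X,Y\cup Y')$ whenever $Y$ and $Y'$ are
disjoint and no edge joins them.
\item[Output.] A linear map $\out:\cM_\emptyset\to\Z_M$. We put
$\val(Q)=\out(\phi(\emptyset,Q))$.
\end{description}
The scheme has \emph{cost} $\tau$ if, for bags with at most $b$ vertices, time
$\tau(b)$ suffices to write down $\phi(X,\emptyset)$, to add or subtract two
tables, or to apply one of these maps.
\end{definition}

Call $Q\subseteq V(G)$ \emph{good} if $|Q|\le k$ and $Q$ has density at most
$q$. Subsets of good sets are good.

\begin{theorem}\label{thm:sum}
Let $G$ have a given model of density at most $p$, let
$1\le q\le\min\{p,k\}$, and let $s=q^{1/d}k^{1-1/d}$. Consider a linear scheme
of cost $\tau$ in which $\val(Q)=0$ unless $Q$ is good. Then
$\sum_{Q\subseteq V(G)}\val(Q)$ can be computed in
$(2p/q)^{O(s)}\,\tau(O(s))\,N^{O(1)}$ time.
\end{theorem}

\section{Light cuts}\label{sec:light}
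Put
\[
m=\bigl\lceil(k/q)^{1/d}\bigr\rceil,\qquad W=2^{d+4}qm^{d-1},
\]
and let $K$ be the least power of two with $K\ge4k$. Then $k\le qm^d$, and
$W=O(s)$ because $m\le2(k/q)^{1/d}$.

\begin{definition}
The \emph{weight} of a vertex $v$ at scale $L>0$ is
\[
w_L(v)=1+\frac{L}{m\,\delta(v)}.
\]
A set $Z$ of vertices is \emph{$L$-light} if $w_L(Z)=\sum_{v\in Z}w_L(v)\le W$.
\end{definition}

An $L$-light set has at most $W$ elements, its subsets are $L$-light, and it is
$L'$-light for every $L'\le L$. We first show that a cut has few light sets,
however many objects it meets.

\begin{lemma}\label{lem:few}
Let $F$ be a $(d-1)$-dimensional box with all sides at most $L$. Then $V(F)$ has
at most $(2p/q)^{O(s)}$ subsets that are $L$-light.
\end{lemma}
\begin{proof}
Let $\theta=q/(2p)\le1/2$. The number of $L$-light subsets is at most
\[
\sum_{Z\subseteq V(F)}\theta^{w_L(Z)-W}
=\theta^{-W}\prod_{v\in V(F)}\bigl(1+\theta^{w_L(v)}\bigr)
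\le\theta^{-W}\exp\Bigl(\sum_{v\in V(F)}\theta^{w_L(v)}\Bigr).
\]
Group the vertices by $i=\lceil L/(m\delta(v))\rceil\ge1$. A vertex in group $i$
has weight more than $i$ and size at least $L/(mi)$. Since $F$ is covered by
$(mi)^{d-1}$ cubes of side $L/(mi)$, the group has at most $p(mi)^{d-1}$
members. Therefore
\[
\sum_{v\in V(F)}\theta^{w_L(v)}
\le\theta p\,m^{d-1}\sum_{i\ge1}i^{d-1}2^{1-i}=O(qm^{d-1})=O(s).\qedhere
\]
\end{proof}

For a $d$-dimensional box $B$, let $L(B)$ be the least integer power of two that
is at least the longest side of $B$. We call $B$ \emph{aligned} if the
coordinates of its corners are integer multiples of $L(B)/K$.

Let $B$ be aligned and fix a longest side, which we picture as running from left
to right. Its length is $tL(B)/K$ for an integer $t$ with $K/2<t\le K$. The
\emph{sections} $H_0,\dots,H_t$ are the cross-sections of $B$ perpendicular to
this side, spaced $L(B)/K$ apart. Thus $H_0$ and $H_t$ are facets. For $i<j$,
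the \emph{slab} $B_{i,j}$ is the part of $B$ between $H_i$ and $H_j$. Slabs are
aligned, because $L(B_{i,j})$ divides $L(B)$.

\begin{lemma}\label{lem:cut}
Let $B$ be aligned and let $Q$ be good. Then $Q\cap V(H_i)$ is $L(B)$-light for
some $0<i<t$.
\end{lemma}
\begin{proof}
Write $L=L(B)$ and assume, without loss of generality, that $Q\subseteq V(B)$.
Call $v$ \emph{tiny} if $\delta(v)<L/K$. A tiny object meets at most one
section. Let $I$ be the set of indices $0<i<t$ such that $H_i$ meets no tiny
object of $Q$. Then $|I|\ge K/2-k\ge K/4$.

Put $\rho(v)=\min\{1,\delta(v)/L\}$. An object that is not tiny meets at most
$\min\{K,1+K\delta(v)/L\}\le2K\rho(v)$ of the sections $H_1,\dots,H_{t-1}$.
Since $\rho(v)w_L(v)\le\rho(v)+1/m$, we obtain
\[
\frac1{|I|}\sum_{i\in I}w_L\bigl(Q\cap V(H_i)\bigr)
\le8\Bigl(\frac km+\sum_{v\in Q}\rho(v)\Bigr).
\]
For $0<x\le1$, the box $B$ is covered by at most $(2/x)^d$ cubes of side $xL$.
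So at most $q(2/x)^d$ vertices of $Q$ have $\rho(v)\ge x$, and
\[
\sum_{v\in Q}\rho(v)=\int_0^1\bigl|\{v\in Q:\rho(v)\ge x\}\bigr|\,dx
\le\frac km+\int_{1/m}^1q\Bigl(\frac2x\Bigr)^ddx
\le\frac km+2^dqm^{d-1}.
\]
As $k/m\le qm^{d-1}$, the average weight is at most $8(2+2^d)qm^{d-1}\le W$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sum}: The algorithm}\label{sec:alg}
For a box $B$, let $\inn(B)$ be the set of vertices whose objects lie in the
interior of $B$, and let $\bd(B)$ be the set of vertices whose objects meet its
boundary. Objects are connected, so these two sets partition $V(B)$. A set
$X\subseteq\bd(B)$ is \emph{admissible} for $B$ if $X\cap V(F)$ is $L(B)$-light
for each of the $2d$ facets $F$ of $B$.

For aligned boxes $B\subseteq B_0=[0,\Phi]^d$ and admissible sets $X$, we
compute tables $T[B,X]\in\cM_X$ such that, for some integers $c(B,X,Y)$,
\begin{equation}\label{eq:inv}
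T[B,X]=\sum_{Y\subseteq\inn(B)}c(B,X,Y)\,\phi(X,Y),
\qquad c(B,X,Y)=1\text{ if $X\cup Y$ is good}.
\end{equation}
The coefficients appear only in the analysis. Since $\inn(B_0)=V(G)$ and $\val$
vanishes on sets that are not good, the required sum is
$\out(T[B_0,\emptyset])$. We use recursion with memoization and distinguish two
cases.

\medskip\noindent\textbf{Case 1}: $\inn(B)=\emptyset$.
We put $T[B,X]=\phi(X,\emptyset)$, which satisfies~\eqref{eq:inv}.

\medskip\noindent\textbf{Case 2}: $\inn(B)\ne\emptyset$.
Only few boxes fall into this case. Indeed, $1\le L(B)\le\Phi$, and $B$
contains some object. Given $L(B)$ and a fixed point of that object, each of
the $2d$ coordinates describing $B$ has at most $K+1$ possible values. So there
are at most
\begin{equation}\label{eq:boxes}
n(1+\log\Phi)(K+1)^{2d}=N^{O(1)}
\end{equation}
such boxes. We recurse only on proper sub-boxes. Hence the recursion
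terminates, and we may assume~\eqref{eq:inv} for all slabs other than $B$.

Fix $X$. Let $\cZ_0=\cZ_t=\{\emptyset\}$, and for $0<i<t$ let
\[
\cZ_i=\bigl\{Z\subseteq\inn(B)\cap V(H_i):\
Z\cup(X\cap V(H_i))\text{ is $L(B)$-light}\bigr\}.
\]
For $i<j$, call $Z\in\cZ_i$ and $Z'\in\cZ_j$ \emph{compatible} if
$Z\cap V(H_j)=Z'\cap V(H_i)$. For a compatible pair put
\[
X'=(X\cap V(B_{i,j}))\cup Z\cup Z'.
\]

\begin{claim}\label{cl:adm}
The set $X'$ is admissible for $B_{i,j}$.
\end{claim}
\begin{proof}
Each object of $X'$ meets $B_{i,j}$ and does not lie in its interior, so
$X'\subseteq\bd(B_{i,j})$. Let $F'$ be a facet of $B_{i,j}$. If $F'$ lies in a
facet $F$ of $B$, then $X'\cap V(F')\subseteq X\cap V(F)$, because the objects
of $Z\cup Z'$ miss $F$. Otherwise $F'$ is $H_i$ with $i>0$, or $H_j$ with $j<t$.
By compatibility, $X'\cap V(F')$ is then $Z\cup(X\cap V(H_i))$ or
$Z'\cup(X\cap V(H_j))$, respectively. In all cases this set is $L(B)$-light, and
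therefore $L(B_{i,j})$-light.
\end{proof}

We define a bilinear map
$\Gamma=\Gamma_{i,j,Z,Z'}:\cM_{X\cup Z}\times\cM_{X'}\to\cM_{X\cup Z'}$.
It introduces the vertices of $Z'\setminus Z$ into the first argument and those
of $X\setminus X'$ into the second. It then joins the two tables over the bag
$X\cup Z\cup Z'$, and finally forgets the vertices of $Z\setminus Z'$.

\begin{claim}\label{cl:step}
Suppose that $Y\subseteq\inn(B)$ has all its objects strictly to the left of
$H_i$, and that $Y'\subseteq\inn(B_{i,j})$. Then
\[
\Gamma\bigl(\phi(X\cup Z,Y),\phi(X',Y')\bigr)
=\phi\bigl(X\cup Z',\;Y\cup Y'\cup(Z\setminus Z')\bigr),
\]
and all objects of $Y\cup Y'\cup(Z\setminus Z')$ lie strictly to the left of
$H_j$.
\end{claim}
\begin{proof}
An object of $Z'\setminus Z$ meets $H_j$ and, by compatibility, misses $H_i$. It
is connected and contained in $B$, so it lies strictly to the right of $H_i$.
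Thus its vertex is neither in $Y$ nor adjacent to $Y$. The objects of
$X\setminus X'$ miss $B_{i,j}$, so their vertices are neither in $Y'$ nor
adjacent to $Y'$. The objects of $Y$ and of $Y'$ lie strictly on opposite sides
of $H_i$. Hence every operation in $\Gamma$ meets its condition in
Definition~\ref{def:scheme}. Finally, an object of $Z\setminus Z'$ meets $H_i$
and misses $H_j$, so it lies strictly to the left of $H_j$.
\end{proof}

We now sweep from left to right. Put $U_0[\emptyset]=\phi(X,\emptyset)$, and for
$j=1,\dots,t$ and $Z'\in\cZ_j$ put
\begin{equation}\label{eq:rec}
U_j[Z']=-\sum_{\substack{0\le i<j\\(i,j)\ne(0,t)}}\;
\sum_{\substack{Z\in\cZ_i\\\text{compatible with }Z'}}
\Gamma_{i,j,Z,Z'}\bigl(U_i[Z],\,T[B_{i,j},X']\bigr).
\end{equation}
The tables on the right are defined by Claim~\ref{cl:adm}. We set
$T[B,X]=U_t[\emptyset]$.

\begin{claim}
The table $T[B,X]$ satisfies~\eqref{eq:inv}.
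\end{claim}
\begin{proof}
Unroll~\eqref{eq:rec}, expand the table of each slab by~\eqref{eq:inv}, and
apply bilinearity and Claim~\ref{cl:step}. We obtain one term for each choice of
\begin{itemize}
\item a chain $0=i_0<i_1<\dots<i_r=t$ with $r\ge2$, whose slabs we denote by
$B^h=B_{i_{h-1},i_h}$;
\item sets $Z_h\in\cZ_{i_h}$ for $0\le h\le r$, with consecutive sets
compatible;
\item sets $Y_h\subseteq\inn(B^h)$ for $1\le h\le r$.
\end{itemize}
Writing $X_h=(X\cap V(B^h))\cup Z_{h-1}\cup Z_h$, the term is
\[
(-1)^r\prod_{h=1}^rc(B^h,X_h,Y_h)\cdot\phi(X,Y),
\qquad\text{where }Y=\bigcup_hZ_h\cup\bigcup_hY_h .
\]

Fix a chain. We show that $Y$ determines the sets $Z_h$ and $Y_h$. Suppose that
$v\in Y$ meets $H_{i_h}$. Then $v$ belongs to no set $Y_g$, so $v\in Z_g$ for
some $g$. By connectedness, $D(v)$ meets all sections between $H_{i_g}$ and
$H_{i_h}$. Repeated use of compatibility gives $v\in Z_h$. Hence
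$Z_h=Y\cap V(H_{i_h})$. No member of a set $Z_g$ lies in $\inn(B^h)$, so also
$Y_h=Y\cap\inn(B^h)$.

For $Y\subseteq\inn(B)$ let
\[
\Lambda(Y)=\{\,0<i<t:\ (X\cup Y)\cap V(H_i)\text{ is $L(B)$-light}\,\},
\]
and let $J=\{i_1,\dots,i_{r-1}\}$. By the previous paragraph, $Y$ can arise from
the chain only if $J\subseteq\Lambda(Y)$. Conversely, if $J\subseteq\Lambda(Y)$,
then $Z_h=Y\cap V(H_{i_h})$ and $Y_h=Y\cap\inn(B^h)$ form a valid choice with
union $Y$. So in this case $Y$ arises exactly once.

Now let $X\cup Y$ be good. Its subsets $X_h\cup Y_h$ are good, so all factors
$c(B^h,X_h,Y_h)$ equal $1$. By Lemma~\ref{lem:cut}, $\Lambda(Y)\ne\emptyset$.
The total coefficient of the terms with union $Y$ is therefore
\[
\sum_{\emptyset\ne J\subseteq\Lambda(Y)}(-1)^{|J|+1}=1.\qedhere
\]
\end{proof}

It remains to bound the running time. An admissible set is the union of its
intersections with the sets $V(F)$ for the $2d$ facets $F$. By
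Lemma~\ref{lem:few}, a box therefore has $(2p/q)^{O(s)}$ admissible sets, and
each $\cZ_i$ has $(2p/q)^{O(s)}$ members. These families are closed under taking
subsets and have polynomial-time membership tests, so they can be listed in
polynomial time per member. For each pair $(B,X)$, the
recurrence~\eqref{eq:rec} applies $K^2(2p/q)^{O(s)}$ maps $\Gamma$. Each
consists of $O(W)$ operations on bags with at most $(2d+2)W=O(s)$ vertices.
Together with~\eqref{eq:boxes}, this proves Theorem~\ref{thm:sum}.\qed

\section{Proof of Theorem~\ref{thm:main}: Two linear schemes}\label{sec:schemes}

\subsection{Arbitrary patterns}
An injection $\lambda$ from a subset of $V(G)$ to $V(P)$ \emph{respects} a pair
$\{u,v\}$ if $\lambda(u)\lambda(v)\in E(P)$ implies $uv\in E(G)$. When counting
induced occurrences, we require the converse as well.

Let $\lambda:X\to V(P)$ be an injection with image $S$, and let $A$ be a union
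of components of $P-S$. Define $\phi(X,Y)[\lambda,A]$ as the number of
bijections $\mu:Y\to A$ such that $\lambda\cup\mu$ respects every pair in
$X\cup Y$ with at least one member in $Y$. This number depends on $A$ only
through its type vector. We therefore let $\cM_X$ consist of the arrays indexed
by pairs $(\lambda,\bu)$ with $\bu\in U_S$, and evaluate the formulas below at a
fixed representative $A$ of each $\bu$. By~\eqref{eq:sigma}, an array has at
most $k^b\sigma_b(P)$ entries when $|X|\le b$. The entry
$\phi(X,\emptyset)[\lambda,A]$ is $1$ if $A=\emptyset$, and $0$ otherwise.

\begin{description}
\item[Introduce.] Extend $\lambda$ by $v\mapsto a$, and let $A$ be a union of
components of $P-S-a$. Since $v$ has no neighbour in $Y$, the new pairs are
respected exactly when $a$ has no neighbour in $A$. In that case $A$ is a union
of components of $P-S$, and the new entry is $\phi(X,Y)[\lambda,A]$. Otherwise
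it is $0$.

\item[Forget.] For an injection $\lambda$ defined on $X-v$ we have
\[
\phi(X-v,Y+v)[\lambda,A]=\sum_a\phi(X,Y)[\lambda\cup\{v\mapsto a\},A-a].
\]
The sum ranges over those $a\in A$ for which $\lambda\cup\{v\mapsto a\}$
respects all pairs $\{v,x\}$ with $x\in X-v$.

\item[Join.] No edge joins $Y$ and $Y'$. So the pairs between them are respected
exactly when no edge of $P$ joins $\mu(Y)$ and $\mu(Y')$, that is, when both
sets are unions of components of $P-S$. Hence
\begin{equation}\label{eq:join}
\phi(X,Y\cup Y')[\lambda,\bu]=\sum_{\bu'+\bu''=\bu}\;\prod_i\binom{u_i}{u_i'}
\cdot\phi(X,Y)[\lambda,\bu']\cdot\phi(X,Y')[\lambda,\bu''].
\end{equation}

\item[Output.] We return the entry with $A=V(P)$. Then $\val(Q)$ is the number
of occurrences with image $Q$, which is $0$ unless $Q$ is good.
\end{description}

Once the types are known, introducing and forgetting take polynomial time per
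entry. We show that the same holds for~\eqref{eq:join}. Fix $\lambda$. After
dividing the entry at $\bu$ by $\prod_iu_i!$, which is invertible modulo $M$,
the formula becomes an ordinary convolution. Put
\[
\iota(\bu)=\sum_iu_i\prod_{j<i}(r_j+1),\qquad|\bu|=\sum_iu_i .
\]
Thus $\bu$ is the digit sequence of $\iota(\bu)$ in a mixed radix. In an
addition, every carry strictly lowers the digit sum. So for
$\bu,\bu',\bu''\in U_S$ we have $\bu'+\bu''=\bu$ if and only if
$\iota(\bu')+\iota(\bu'')=\iota(\bu)$ and $|\bu'|+|\bu''|=|\bu|$.

Use the entry at $\bu$ as the coefficient of $y^{\iota(\bu)}z^{|\bu|}$. The
convolution can then be read off from one product of polynomials of degree less
than $|U_S|$ in $y$ and at most $k$ in $z$. By Kronecker substitution and fast
integer multiplication~\cite{SS}, and since $\log|U_S|\le k$, this takes
$|U_S|N^{O(1)}$ time.

The scheme thus has cost $\tau(b)=k^{O(b)}2^{O(\sqrt k)}\sigma_b(P)N^{O(1)}$.
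As $s\ge\sqrt k$, Theorem~\ref{thm:sum} gives Theorem~\ref{thm:main}(a).

\subsection{Basic patterns}
We work in an algebra over $\Z_M[z]/(z^{k+1})$ with four generators
$x_v,y_v,\xi_v,\eta_v$ for each vertex $v$. All generators have square zero.
The Latin generators commute with everything, and the Greek generators
anticommute with one another. A monomial is \emph{even} if it has an even
number of Greek factors. Even monomials commute with everything. Let $\cM_X$ be
the subalgebra generated by the generators of the vertices in $X$. It is free
of rank $16^{|X|}$.

A scheme is specified by two kinds of data. Each edge $e$ has an element $g_e$,
a combination of even monomials in the generators of its two ends. Each vertex
$v$ has a set of \emph{accepted} even monomials in its own generators. Let $E_v$
be the linear map that acts on a monomial $\alpha\alpha'$, where $\alpha$ uses
only generators of $v$ and $\alpha'$ uses none, by
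\[
E_v(\alpha\alpha')=
\begin{cases}\alpha'&\text{if $\alpha$ is accepted},\\0&\text{otherwise.}\end{cases}
\]
Here each $\alpha$ is written with its factors in the order
$x_v,y_v,\eta_v,\xi_v$. Accepted monomials are even. Hence the maps $E_v$
commute with one another, and $E_v$ commutes with multiplication, on either
side, by any element that does not involve $v$. Define
\[
\phi(X,Y)=z^{|Y|}\Bigl(\prod_{v\in Y}E_v\Bigr)\Bigl(\prod_eg_e\Bigr),
\]
where $e$ ranges over the edges of $G[X\cup Y]$ with an end in $Y$.

Introducing a vertex is the inclusion of $\cM_X$ in $\cM_{X+v}$. Forgetting $v$
multiplies by $z$ and by $g_e$ for all edges $e$ between $v$ and $X-v$, and then
applies $E_v$. Joining is multiplication. This is correct because the products
for $Y$ and $Y'$ use disjoint sets of edges, and neither involves a vertex of
the other set. The output is the coefficient of $z^k$. So we have a linear
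scheme of cost $2^{O(b)}N^{O(1)}$ in which $\val(Q)=0$ unless $|Q|=k$. Below we
assume $|Q|=k$.

\medskip\noindent\textbf{Independent sets.}
Take $g_e=0$ and accept only $1$. Then $\val(Q)$ indicates whether $Q$ is
independent, and we multiply the total by $k!$. Non-induced occurrences of an
edgeless pattern are counted by the formula $n!/(n-k)!$.

\medskip\noindent\textbf{Matchings.}
Accept only $x_v$. With $g_{uv}=1+x_ux_v$, the value $\val(Q)$ is the number of
perfect matchings of $G[Q]$. With $g_{uv}=x_ux_v$, it indicates whether $G[Q]$
is itself a perfect matching. We multiply the total by the number
$2^{k/2}(k/2)!$ of automorphisms of $P$.

\medskip\noindent\textbf{Paths and cycles.}
Regard an undirected edge as two opposite arcs, and fix distinct vertices
$a,a'$. For an arc $(u,v)$ put $\gamma_{u,v}=x_uy_v+\xi_u\eta_v$, and let $g_e$
be the product of $1+\gamma_{u,v}$ over the arcs $(u,v)$ on the edge $e$. At $a$
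accept only $x_a$, and at $a'$ accept only $y_{a'}$. At every other vertex $v$
accept $x_vy_v$ and $\eta_v\xi_v$.

A term of $\prod_eg_e$ chooses a set of arcs and marks each as Latin or Greek.
It survives all the maps $E_v$ exactly when the following holds in $Q$. Every
vertex other than $a,a'$ has one incoming and one outgoing arc, of the same
kind. The vertex $a$, if present, has just one outgoing Latin arc, and $a'$, if
present, has just one incoming Latin arc. So the chosen arcs partition $Q$ into
cycles, each of a single kind, and one Latin path from $a$ to $a'$. The path is
absent only if $a,a'\notin Q$.

The path and each Latin cycle contribute a factor $1$. A Greek cycle
$v_1,\dots,v_r$ contributes $-1$, because
\[
(\xi_{v_1}\eta_{v_2})(\xi_{v_2}\eta_{v_3})\cdots(\xi_{v_r}\eta_{v_1})
=-(\eta_{v_1}\xi_{v_1})(\eta_{v_2}\xi_{v_2})\cdots(\eta_{v_r}\xi_{v_r}).
\]
Summing over the two kinds for each cycle, we see that every arc set containing
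a cycle cancels. Hence $\val(Q)$ is the number of directed paths from $a$ to
$a'$ with vertex set $Q$.

For induced paths we use $g_{uv}=\gamma_{u,v}+\gamma_{v,u}$ instead. Every edge
of $G[Q]$ must then be used exactly once, and the same cancellation leaves the
induced paths from $a$ to $a'$.

Occurrences of a path are counted by summing over all ordered pairs $(a,a')$.
For occurrences of a cycle we sum over the arcs $(a',a)$, and count the
(induced) paths from $a$ to $a'$ after deleting the edge $aa'$. In a digraph,
this counts each directed cycle $k$ times.

In every case $\val(Q)\ne0$ only if $Q$ is the image of an occurrence, so
Theorem~\ref{thm:sum} applies. This proves Theorem~\ref{thm:main}(b).\qed

\begin{proof}[Proof of Corollary~\ref{cor:fat}]
By Lemma~\ref{lem:fat}, the model has density at most $p'=cp$. For (a) take
$q=\min\{p',k\}$. The bounds are immediate if $p'\le k$. If $p'>k$, then $q=k$,
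and they follow from $k\log(2p'/k)=O(k(p'/k)^{1/d})$.

For (b), objects that share a point form a clique. So the image of an induced
occurrence has ply at most $\omega(P)$, and we may take
$q=\min\{c\,\omega(P),p',k\}$. Computing $\omega(P)$ by brute force takes
$k^{O(\omega(P))}\le k^{O(s)}$ time, and $\omega(P)\le3$ for basic patterns.
\end{proof}

\section{Proof of Theorem~\ref{thm:all}: Bounding $\sigma_b$ in low-density graphs}
\label{sec:sigma}
We use the separator theorem for low-density graphs~\cite{HPQ}. For some
constant $c=c(d)$, a graph with $h\ge q$ vertices and a model of density at
most $q$ has a separation $(A_1,A_2)$ of order at most $cq^{1/d}h^{1-1/d}$ with
$|A_1\setminus A_2|,|A_2\setminus A_1|\le2h/3$. For constant $q$, the next lemma
is a case of a theorem of Blandford, Blelloch and Kash~\cite{BBK}.

\begin{lemma}\label{lem:enc}
Up to isomorphism, there are $2^{O(qh)}$ graphs with at most $h$ vertices that
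have a model of density at most $q$.
\end{lemma}
\begin{proof}
We encode such a graph with $O(q)$ bits per vertex. Fix a constant $x_0\ge1$
with $cx_0^{-1/d}\le1/12$, and consider a graph with $h=xq$ vertices. If
$x\le x_0$, we write down its adjacency matrix. Otherwise we take a separation
as above, of order at most $cx^{-1/d}h$. We encode its two sides recursively
and list the pairs of vertices to be identified.

In the second case, the number of bits per vertex is at most $1+cx^{-1/d}$ times
the larger of the corresponding numbers for the two sides, plus
$O(x^{-1/d}\log(xq))$. Each side has at most $3h/4$ vertices, so $x$ decreases
geometrically along every branch of the recursion. Along a branch, the factors
therefore have a bounded product and the additive terms sum to $O(\log2q)$.
\end{proof}

\begin{lemma}\label{lem:types}
Let $P$ have a model of density at most $q$, let $S\subseteq V(P)$, and let
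$h\ge1$ be an integer. The components of $P-S$ with at most $h$ vertices have at
most $(|S|+1)2^{O(qh)}$ types.
\end{lemma}
\begin{proof}
Components without neighbours in $S$ have $2^{O(qh)}$ types by
Lemma~\ref{lem:enc}. Assign every other such component $C$ to a neighbour
$u\in S$ of least size. Fix $u$, and let $J$ be a cube of side $3\delta(u)$ that
contains all points within $\ell_\infty$-distance $\delta(u)$ of $D(u)$.

Suppose first that $C$ has a vertex of size at least $\delta(u)/h$. Take a
shortest path from $u$ through $C$ to such a vertex $v$. It has fewer than $h$
internal vertices, each of size less than $\delta(u)/h$, so $D(v)$ meets $J$. At
most $q(3h)^d$ objects of size at least $\delta(u)/h$ meet $J$. This bounds the
number of such components assigned to $u$.

Otherwise all vertices of $C$ have size less than $\delta(u)/h$, so all their
objects lie in $J$. Every neighbour of $C$ in $S$ then belongs to the set $R$ of
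vertices of $S$ that meet $J$ and have size at least $\delta(u)$. This set
depends only on $u$, and $|R|\le3^dq$. The type of $C$ is determined by the
graph $P[C]$ together with a subset of $R$ for each of its vertices. By
Lemma~\ref{lem:enc}, there are $2^{O(qh)}$ possibilities.
\end{proof}

\begin{lemma}\label{lem:sigma}
If a $k$-vertex graph $P$ has a model of density at most $q$ and
$b=O(q^{1/d}k^{1-1/d})$, then $\sigma_b(P)\le2^{O(qk/\log k)}$.
\end{lemma}
\begin{proof}
Let $h=\lfloor\varepsilon(\log k)/q\rfloor$ for a small constant
$\varepsilon=\varepsilon(d)>0$. If $h=0$, the trivial bound $3^k$ suffices.
Otherwise $q\le\log k$, and so $b=O(k^{1-1/d}\log k)$.

Fix $S$ with $|S|\le b$. At most $k/h$ components of $P-S$ have more than $h$
vertices, and together they contribute a factor of at most $2^{k/h}$ to
$|U_S|$. By Lemma~\ref{lem:types} and the choice of $\varepsilon$, the other
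components have at most $(b+1)k^{1/(2d)}$ types. Each type contributes a factor
of at most $k+1$. By~\eqref{eq:sigma},
\[
\sigma_b(P)\le(k+1)^b\cdot2^{k/h}\cdot(k+1)^{(b+1)k^{1/(2d)}}
=2^{O(qk/\log k)}.\qedhere
\]
\end{proof}

To prove Theorem~\ref{thm:all}, run the algorithm of Theorem~\ref{thm:main}(a)
with $q=\min\{p,k\}$. The factor $(pk/q)^{O(s)}$ equals $k^{O(s)}$ if $p\le k$
and $p^{O(k)}$ if $p>k$. Both are $2^{O(pk/\log k)}$. If $P$ has an occurrence,
then $P$ inherits from $G$ a model of density at most $q$, and
Lemma~\ref{lem:sigma} gives the claimed running time. So if the algorithm
exceeds that time, we stop it and output $0$.\qed

\section{Proof of Theorem~\ref{thm:planar}: Planar graphs}\label{sec:planar}
By Koebe's theorem, every planar triangulation is the tangency graph of a
family of disks with disjoint interiors. Mohar~\cite{Mohar} gave a deterministic
algorithm that approximates the centres and radii of such a packing to within
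$\varepsilon$, in time polynomial in $n$ and $\log(1/\varepsilon)$. In the
standard normalization the outer triangle is equilateral with constant side
length, and the smallest radius is $2^{-O(n\log n)}$~\cite{DLQ}. Hence, in
polynomial time, we can approximate all centres and radii by rationals to
within one tenth of the smallest radius.

\begin{lemma}\label{lem:planar}
Given a planar graph $G$, one can compute in polynomial time a model of $G$ in
$\R^2$ by rational disks that has density $O(1)$.
\end{lemma}
\begin{proof}
Add edges until $G$ is a triangulation; a model of this graph is also a model of
$G$. Let $D^*(v)$ be the disks of the exact packing, and let $r$ be their least
radius. Compute the approximation above, and let $\tilde r\in[0.9r,1.1r]$ be
the least approximate radius. Obtain $D(v)$ by increasing the approximate
radius of $v$ by $\tilde r/2$.

Then $D(v)$ contains $D^*(v)$, so we have a model. Moreover, every point of
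$D(v)$ is within distance $r$ of $D^*(v)$. In particular, $\delta(v)$ is at most
twice the diameter of $D^*(v)$.

Consider a square of side $\ell$, and put $\ell'=\max\{\ell,r\}$. If $D(v)$
meets the square and $\delta(v)\ge\ell$, then $D^*(v)$ has diameter at least
$\ell'/2$ and meets the concentric square of side $3\ell'$. The latter is
covered by $36$ squares of side $\ell'/2$. The exact packing has ply at most
$2$, so by Lemma~\ref{lem:fat} there are only $O(1)$ such vertices $v$.
\end{proof}

Theorem~\ref{thm:planar} now follows from Theorem~\ref{thm:main} with $d=2$,
$p=O(1)$, $q=\min\{p,k\}$ and $N=n^{O(1)}$.\qed

\section{Conclusion}\label{sec:conc}
We have shown that low density suffices for counting small patterns in
subexponential parameterized time, whatever the sizes of the objects and in any
fixed dimension. The cuts contribute only a factor $(2p/q)^{O(s)}$, and all
remaining cost comes from the tables of the pattern. Theorem~\ref{thm:sum}
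applies to any other counting problem that has a linear scheme.

Several questions remain. For connected patterns of bounded degree our bound is
$k^{O(s)}$, and we do not know whether $2^{O(s)}$ is possible. We also do not
know whether non-induced paths in unit disk graphs can be counted in
$(2p)^{O(\sqrt k)}n^{O(1)}$ time. Without any dependence on the ply, this bound
is known for detecting them~\cite{FLPSZ}.

Except on planar graphs, our algorithm needs a model as part of the input, and
it would be useful to remove this requirement. Finally, Marx, Pilipczuk and
Pilipczuk~\cite{MPP} leave counting in $H$-minor-free graphs for future work.
Is there a substitute for light cuts in that setting?

\end{document}
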